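\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Conjecture}{Conjecture}
\newtheorem{Problem}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\baselineskip = 15pt

\title{Undecidability of Periodic Translational Tiling of the\\ $3$-dimensional Space with a Single Polycube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The periodic tiling conjecture was recently disproved in dimension three by OpenAI, and Demaine and Langerman have since shown that no algorithm decides whether a single polycube tiles $\Z^3$ by translations. The tiles in these constructions never tile periodically, which leaves open whether periodic tileability can be decided. This paper shows that it cannot. We convert any finite set of Wang tiles into one polycube that has a tiling, a periodic tiling, or a computable tiling exactly when the Wang tiles do. It follows that aperiodic polycubes cannot be recognized, that least periods have no computable bound, and that some fixed polycube has only non-computable tilings and an undecidable completion problem. The results remain true in $\R^3$ when rotations and reflections are allowed. For translational tilings of $\Z^n$, dimension three is the smallest possible.
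\end{abstract}

\section{Introduction}

A \textit{tile} in an abelian group $G$ is a finite nonempty subset $F$. A \textit{tiling} by $F$ is a set $A\subseteq G$ with $A\oplus F=G$, meaning that every element of $G$ equals $a+f$ for exactly one pair $(a,f)\in A\times F$. The tiling is \textit{periodic} if it is invariant under a subgroup of finite index. A \textit{polycube} is a tile in $\Z^3$ whose unit cubes are connected through faces. We study the following problem.

\begin{Problem}[Periodic tiling of $\Z^n$ with one tile]\label{pro_main}
Fix a positive integer $n$. Is there an algorithm that decides whether a given tile has a periodic tiling of $\Z^n$?
\end{Problem}

For $n=1$ every tiling is periodic \cite{n77}. For $n=2$ every tile that has a tiling also has a periodic one \cite{b20,gt21}. In both cases one can search simultaneously for a periodic tiling and for a finite region that cannot be covered without overlaps, and one of the searches ends. The following conjecture would have extended this algorithm to all dimensions.

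\begin{Conjecture}[Periodic Tiling Conjecture, \cite{lw96,s74}]
A tile that has a tiling of $\Z^n$ also has a periodic one.
\end{Conjecture}

Greenfeld and Tao refuted the conjecture for large $n$ \cite{gt24a}, and OpenAI refuted it for $n=3$ \cite{oa26}. From dimension three on, tileability and periodic tileability are therefore different questions.

Both questions are understood for \textit{Wang tiles}. These are unit squares with colored edges, placed by translation on the square grid so that adjacent edges have equal colors. Berger proved that tileability by a finite set of Wang tiles is undecidable \cite{b66}. We use two refinements of his theorem.

\begin{Theorem}[Gurevich and Koryakov \cite{gk72}; Myers \cite{m74}]\label{thm_wang}\leavevmode
\begin{itemize}
\item[(a)] No decidable family of finite Wang tile sets contains all sets with a periodic tiling of the plane and no set without a tiling.
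\item[(b)] Some finite set of Wang tiles tiles the plane but has no computable tiling.
\end{itemize}
\end{Theorem}

Starting with Ollinger \cite{o09}, many papers have transferred Berger's theorem to a fixed number of tiles. Yang and Zhang did so for five polycubes and for four tiles in $\Z^4$, and asked whether one tile suffices in some fixed dimension \cite{yz24}. Kim reached two polycubes \cite{k25}. Building on \cite{gt25,oa26}, Demaine and Langerman then answered the question.

\begin{Theorem}[\cite{dl26}]\label{thm_dl}
It is undecidable whether a given polycube has a tiling of $\Z^3$.
\end{Theorem}

Their reduction passes through the Sudoku puzzle of \cite{gt25}. This puzzle forces a $p$-adic pattern at every scale, so it has no periodic solution, whatever the Wang tiles are. It therefore gives no information about Problem \ref{pro_main}. Our main result settles that problem.

\begin{Theorem}[Undecidability of Periodic Tiling]\label{thm_main}
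It is undecidable whether a given polycube has a periodic tiling of $\Z^3$. In fact, no decidable family of polycubes contains all those with a periodic tiling and none of those without a tiling.
\end{Theorem}

We deduce it from a simulation theorem. Call two tiling problems \textit{equivalent} if they give the same answers to three questions: is there a solution, is there a periodic solution, and is there a computable solution?

\begin{Theorem}[Simulation with One Polycube]\label{thm_sim}
There is an algorithm that converts a finite set $W$ of Wang tiles into a polycube $P$ such that tiling $\Z^3$ by $P$ is equivalent to tiling the plane by $W$. Moreover, every tiling of $\R^3$ by congruent copies of $P$ is congruent to a tiling by integer translates of $P$.
\end{Theorem}

\begin{Corollary}\label{cor_main}\leavevmode
\begin{itemize}
\item[(a)] No algorithm decides whether a polycube has a periodic tiling, even if the input is promised to have a tiling.
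\item[(b)] There is no computable function $f$ such that every periodically tiling polycube with $c$ cells has a tiling invariant under $L\Z^3$ for some $1\le L\leq f(c)$.
\item[(c)] Some polycube tiles $\Z^3$ but has no computable tiling. For this fixed polycube, it is undecidable whether a finite set of translates extends to a tiling.
\end{itemize}
\end{Corollary}

These statements pass to every $n>3$ by taking $P\times\{0\}$, whose tilings are stacks of tilings by $P$. By the last sentence of Theorem \ref{thm_sim}, the undecidability results also hold for congruent copies in $\R^3$. This settles, for one tile in dimension three, the period and completion problems discussed in \cite{gs00}. Table \ref{tab} summarizes the situation.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
One tile in $\Z^n$ & $n\leq 2$ & $n\geq 3$\\ \hline
Existence of a tiling & decidable & undecidable \cite{dl26}\\
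Existence of a periodic tiling & decidable & undecidable (Theorem \ref{thm_main})\\
Computable bound on the least period & yes & no (Corollary \ref{cor_main})\\
Tileability implies a computable tiling & yes & no (Corollary \ref{cor_main})
\end{tabular}
\caption{Translational tiling with one tile.}\label{tab}
\end{table}

To obtain Theorem \ref{thm_sim}, we first treat several tiles that must share one tiling. Here and below $\Z_m=\Z/m\Z$.

\begin{Theorem}[Simulation with a Common Tiling]\label{thm_joint}
There is an algorithm that converts a finite set $W$ of Wang tiles into an integer $m$ and tiles $F_1,\dots,F_k\subseteq\Z^2\times\Z_m$ of equal size, such that finding a set $A$ with $A\oplus F_i=\Z^2\times\Z_m$ for all $i$ is equivalent to tiling the plane by $W$.
\end{Theorem}

The main new ingredient is a puzzle whose hierarchy is allowed to stop exactly when the simulated Wang tiling closes up into a torus. The rest of the construction owes much to earlier work. Indexing Wang tiles by two valuations is an idea of Aanderaa and Lewis \cite{al74}, developed by Greenfeld and Tao \cite{gt25}. The building blocks of Subsection \ref{ssec_blocks} are a version of the cyclic encoding of \cite{oa26}, also used in \cite{dl26}, and we do not claim their mechanisms as new. Section \ref{sec_3d} adapts the stacking lemma of \cite{gt24a}, the passage from a quotient group in \cite{mss}, the connecting corridors of \cite{k25}, and keys like those of \cite{dl26}. The statement on computable tilings does not appear in \cite{dl26}, although their reduction may well yield it too. We prove every step, so the paper also contains a short proof of Theorem \ref{thm_dl}.

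Section \ref{sec_joint} proves Theorem \ref{thm_joint}. Section \ref{sec_3d} lifts its tiles to $\Z^3$, merges them into one polycube, and proves the remaining results. Section \ref{sec_conclu} lists some further questions.

\section{Simulating Wang Tiles in $\Z^2\times\Z_m$}\label{sec_joint}

Fix a set $W$ of Wang tiles, which we may assume nonempty. Throughout this section
\[
p=5,\qquad q=29,\qquad M=p^2q^2,\qquad N=2q,
\]
and $\ell$ stands for either $p$ or $q$. We write $\nu_\ell$ for the $\ell$-adic valuation, with $\nu_\ell(0)=\infty$. The letter $n$ now denotes an index with $0\leq n<N$.

\subsection{The Line Puzzle}

\paragraph{Folded tilings.}
We use the standard device of folding the plane along both axes. A \textit{folded tile} is a quadruple $\omega=(\omega^{++},\omega^{+-},\omega^{-+},\omega^{--})\in W^4$. Write $a\to b$ if the east color of $a$ is the west color of $b$. In the following definitions each condition is required for both signs $\varepsilon$.
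\begin{itemize}
\item $\bar\omega$ is an \textit{east successor} of $\omega$ if $\omega^{+\varepsilon}\to\bar\omega^{+\varepsilon}$ and $\bar\omega^{-\varepsilon}\to\omega^{-\varepsilon}$.
\item $\omega$ is \textit{west-closed} if $\omega^{-\varepsilon}\to\omega^{+\varepsilon}$, and \textit{east-closed} if $\omega^{+\varepsilon}\to\omega^{-\varepsilon}$.
\end{itemize}
North successors and south-closed and north-closed tiles are defined in the same way, using the second sign and the north and south colors.

Let $I,J\in\{1,2,\dots,\infty\}$. A \textit{folded tiling} of size $I\times J$ is an array of folded tiles $\tau(i,j)$, with $0\le i<I$ and $0\le j<J$, satisfying the following conditions wherever they make sense. The tiles $\tau(i+1,j)$ and $\tau(i,j+1)$ are east and north successors of $\tau(i,j)$. The tiles $\tau(0,j)$ are west-closed and the tiles $\tau(i,0)$ are south-closed. If $I$ is finite, the tiles $\tau(I-1,j)$ are east-closed. If $J$ is finite, the tiles $\tau(i,J-1)$ are north-closed.

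To unfold $\tau$, put $i^+=i$ and $i^-=-1-i$, and place $\tau(i,j)^{\varepsilon\varepsilon'}$ at $(i^\varepsilon,j^{\varepsilon'})$. Repeat the result with horizontal period $2I$ if $I$ is finite, and with vertical period $2J$ if $J$ is finite. This gives a Wang tiling of the plane. Conversely, every Wang tiling folds with $I=J=\infty$, and a periodic one also folds with finite $I$ and $J$.

\paragraph{Words.}
An \textit{$\ell$-symbol} is either \textit{blank} or a pair consisting of a \textit{digit}, which is a unit modulo $\ell^2$, and a \textit{flag}, which is \textsf{go} or \textsf{stop}. A word $(d_0,\dots,d_{N-1})$ of $\ell$-symbols is \textit{regular} if there are a flag $f$ and a \textit{key} $(\alpha,\beta)\in\Z^2\setminus\ell\Z^2$ such that, for every $n$:
\begin{itemize}
\item if $\nu_\ell(\alpha+n\beta)=0$, then $d_n$ has digit $\alpha+n\beta$ and flag $f$;
\item if $\nu_\ell(\alpha+n\beta)=1$ and $f=\textsf{go}$, then $d_n$ has digit $(\alpha+n\beta)/\ell$.
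\end{itemize}
A word is \textit{admissible} if it is regular or entirely blank. Only the key modulo $\ell^3$ matters, so admissibility is decidable. We will often use the following observation.

\medskip
\noindent$(*)$ \textit{Let $(x,y)\notin\ell\Z^2$. If an admissible word has digit $x+ny$ at every position with $\ell\nmid x+ny$, then it is regular and each of its keys is congruent to $(x,y)$ modulo $\ell^2$.}
\medskip

Indeed, each of $x+ny$ and $\alpha+n\beta$ vanishes modulo $\ell$ on at most one residue class of $n$. So the two expressions agree modulo $\ell^2$ at two positions that are distinct modulo $\ell$, which proves $(*)$. In particular, a regular word determines its flag $f$ and the \textit{depth} $\min(\nu_\ell(\alpha+n\beta),2)$ of each position $n$.

\paragraph{The rules.}
The unknowns of the puzzle are functions $b_1,b_2,b_3:\Z\to\Z_M$ and, for each $n$, functions $d^p_n,d^q_n,w_n$ on $\Z$. The values of the last three are $p$-symbols, $q$-symbols and folded tiles. At a point $(x,y)\in\Z^2$ we evaluate $b_1$ at $x$, $b_2$ at $y$, $b_3$ at $x+y$, and $d^p_n,d^q_n,w_n$ at $x+ny$. At every point these values must obey four rules.
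\begin{itemize}
\item[(L1)] $b_1+b_2=b_3$.
\item[(L2)] The words $(d^p_n)_n$ and $(d^q_n)_n$ are admissible. If $\ell\nmid b_1+nb_2$, then $d^\ell_n$ has digit $b_1+nb_2$.
\item[(L3)] Suppose neither $d^p_n$ nor $d^q_n$ is blank. Then $w_n$ is west-closed if $p\nmid b_1+nb_2$, and east-closed if $d^p_n$ has flag \textsf{stop}. It is south-closed if $q\nmid b_1+nb_2$, and north-closed if $d^q_n$ has flag \textsf{stop}.
\item[(L4)] Suppose both words are regular and position $n$ has $p$-depth and $q$-depth $(0,0)$. If $n'$ has depths $(0,0)$, then $w_{n'}=w_n$. If $n'$ has depths $(1,0)$ and the $p$-word has flag \textsf{go}, then $w_{n'}$ is an east successor of $w_n$. If $n'$ has depths $(0,1)$ and the $q$-word has flag \textsf{go}, then $w_{n'}$ is a north successor of $w_n$.
\end{itemize}
A solution is \textit{standard} if $b_1(x)=x$ for all $x$. It is \textit{nondegenerate} if $b_1$ is nonconstant both modulo $p$ and modulo $q$. It is \textit{periodic} if all its functions are periodic.

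\begin{Proposition}\label{prop_puzzle}
If $W$ has a tiling, then the puzzle has a standard solution. If the puzzle has a nondegenerate solution, then $W$ has a tiling. Both implications also hold with ``periodic'' on both sides, and with ``computable'' on both sides.
\end{Proposition}

The proof needs two lemmas.

\begin{Lemma}\label{lem_const}
Let $r\in\{p,q,pq\}$, and let $f,f'$ be functions on the integers coprime to $r$. If $f(t)=f'(t')$ whenever $t'-t$ is coprime to $r$, then $f$ and $f'$ are the same constant.
\end{Lemma}

\begin{proof}
Given $t_1,t_2$, choose $t'\not\equiv0,t_1,t_2$ modulo each prime factor of $r$. Then $f(t_1)=f'(t')=f(t_2)$. The argument is symmetric in $f$ and $f'$.
\end{proof}

Consider an array $d_n(t)$ of $\ell$-symbols. Its \textit{row} $(x,y)$ is the word $(d_n(x+ny))_n$. \textit{Translating} the array by $(s_1,s_2)$ means replacing $d_n(t)$ with $d_n(t+s_1+ns_2)$, which permutes the rows. The array is \textit{aligned to level $i$} if $d_n(t)$ has digit $t/\ell^{\nu_\ell(t)}$ for all $n$ and all $t$ with $\nu_\ell(t)\leq i$. Translations by $\ell^{i+2}\Z^2$ preserve this property.

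\begin{Lemma}\label{lem_level}
Suppose all rows are admissible and the array is aligned to level $i$. Then all symbols $d_n(t)$ with $\nu_\ell(t)=i$ have the same flag. If this flag is \textsf{go}, then some translation by a vector of $\ell^{i+2}\Z^2$ aligns the array to level $i+1$. The vector can be computed from the array.
\end{Lemma}

\begin{proof}
Passing to the array $d_n(\ell^it)$, we may assume $i=0$. By $(*)$, a row $(x,y)$ with $\ell\nmid y$ is regular and has a key $(\alpha,\beta)\equiv(x,y)\pmod{\ell^2}$. If $t$, $t'$ and $t'-t$ are coprime to $\ell$, then $d_n(t)$ and $d_{n+1}(t')$ lie in such a row at depth $0$, so their flags agree. Lemma \ref{lem_const} gives the first claim.

Suppose the flag is \textsf{go}, and let $\ell\nmid t$. Choose a row with $\ell\nmid y$ and $x+ny=\ell t$. Position $n$ has depth $1$ in this row, so $d_n(\ell t)$ has digit $t+\ell\,\delta_n(t)$, where
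\[
\delta_n(t)\equiv\frac{\alpha-x}{\ell^2}+n\,\frac{\beta-y}{\ell^2}\pmod\ell .
\]
In a fixed row, the right side depends only on $n$ modulo $\ell$. The symbols $d_n(\ell t)$ and $d_{n+\ell}(\ell t')$ lie in a common row with $y=t'-t$. Hence $\delta_n(t)=\delta_{n+\ell}(t')$ whenever $t$, $t'$ and $t'-t$ are coprime to $\ell$. Since $N\geq2\ell$, Lemma \ref{lem_const} shows that each $\delta_n$ is a constant.

The row $(\ell,0)$ now has digit $1+\ell\delta_n$ in position $n$. It is regular, and its key $(\alpha,\beta)$ satisfies $\alpha+n\beta\equiv1\pmod\ell$ at two positions that are distinct modulo $\ell$. Thus $(\alpha,\beta)\equiv(1,0)\pmod\ell$, every position has depth $0$, and
\[
\ell\delta_n\equiv(\alpha-1)+n\beta\pmod{\ell^2}\qquad\text{for all }n.
\]
Translating by $-\ell(\alpha-1,\beta)\in\ell^2\Z^2$ changes the digit of $d_n(\ell t)$ to $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_puzzle}]
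Let $\tau$ be a folded tiling of size $I\times J$. Put $b_1(t)=b_2(t)=b_3(t)=t$. For $t\in\Z$, let $i=\nu_p(t)$ and $j=\nu_q(t)$. If $i<I$, give $d^p_n(t)$ the digit $t/p^i$, with flag \textsf{stop} exactly when $I$ is finite and $i=I-1$. Otherwise let it be blank. Define $d^q_n(t)$ in the same way from $j$ and $J$. Put $w_n(t)=\tau(i,j)$ if $i<I$ and $j<J$, and use a fixed folded tile otherwise.

At a point $(x,y)$, let $i=\min(\nu_p(x),\nu_p(y))$. The $p$-word is regular with key $(x,y)/p^i$ if $i<I$, and blank otherwise. The same holds for $q$. Rules (L1)--(L4) now follow from the definition of a folded tiling. This standard solution is computable if $\tau$ is. If $I$ and $J$ are finite, it has period $p^{I+1}q^{J+1}$.

Conversely, take a nondegenerate solution.
\begin{itemize}
\item By (L1), the increments $b_1(x+1)-b_1(x)$ and $b_2(y+1)-b_2(y)$ both equal $b_3(x+y+1)-b_3(x+y)$ for all $x,y$. So they equal a constant $\lambda$, which is a unit modulo $M$ by nondegeneracy. The rules are invariant under translating $(x,y)$, and under multiplying $b_1,b_2,b_3$ and all digits by a unit. We may therefore assume $b_1(x)=x$ and $b_2(y)=y$. By (L2), both arrays are aligned to level $0$.

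\item Apply Lemma \ref{lem_level} repeatedly to $d^p$. Let $I-1$ be the first level with flag \textsf{stop}, or let $I=\infty$ if there is none. We obtain vectors $s_i$ for $i<I$, with $s_0=0$ and $s_{i+1}\equiv s_i\pmod{p^{i+2}}$, such that translation by $s_i$ aligns $d^p$ to level $i$. Define $J$ and vectors $s'_j$ from $d^q$ in the same way.

\item Fix $i<I$ and $j<J$. Translate the whole solution by a vector congruent to $s_i$ modulo $p^{i+2}$ and to $s'_j$ modulo $q^{j+2}$. This vector lies in $M\Z^2$, so $b_1$ and $b_2$ do not change. Let $y$ be coprime to $pq$. By $(*)$, the two words at the point $p^iq^j(x,y)$ are regular, with keys congruent to $q^j(x,y)$ and $p^i(x,y)$. Position $n$ thus has $\ell$-depth $\min(\nu_\ell(x+ny),2)$. By (L4) and Lemma \ref{lem_const}, $w_n(t)$ has one value $\tau(i,j)$ for all $n$ and all $t$ with $\nu_p(t)=i$ and $\nu_q(t)=j$.

\item The value $\tau(i,j)$ is unchanged if we use the translation belonging to a larger pair of levels, since the two vectors are congruent modulo $p^{i+2}q^{j+2}$. At the point $p^iq^j(1,1)$, the positions $0$, $p-1$ and $q-1$ have depths $(0,0)$, $(1,0)$ and $(0,1)$. So (L4) gives the successor relations, and (L3) gives the closing conditions. Hence $\tau$ is a folded tiling, and it is computable if the solution is.

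\item Suppose the solution has a period $T>0$, and let $i=\nu_p(T)$. If $i<I$, align $d^p$ to level $i$ and choose $t$ such that $t$ and $t+T/p^i$ are both coprime to $p$. Then $d^p_0(p^it)$ and $d^p_0(p^it+T)$ have different digits, a contradiction. So $I$ is finite, and likewise $J$. The unfolded tiling is periodic.\qedhere
\end{itemize}
\end{proof}

\subsection{Building Blocks}\label{ssec_blocks}

We regard the puzzle as having $N+3$ \textit{channels}, namely $b_1,b_2,b_3$ and the $N$ triples $(d^p_n,d^q_n,w_n)$. Channel $i$ is a function on $\Z^2$ with values in a finite set of symbols, invariant under a primitive vector $v_i$. The vectors are $(0,1)$, $(1,0)$, $(-1,1)$ and $(-n,1)$, respectively. The rules forbid certain tuples of symbols, one symbol from each channel, from occurring at a common point.

To enforce nondegeneracy we add four \textit{seed} channels, each with a single symbol and with $v_i=(0,1)$. They are named by primes. The seeds $2$ and $3$ belong to $\ell=5$, and the seeds $7$ and $11$ belong to $\ell=29$. We write $\bar a$ for the other seed belonging to the same $\ell$ as $a$. Since $5=2+3$ and $29=7+2\cdot11$, we can fix partitions $\Z_\ell=R_a\sqcup R_{\bar a}$ in which each $|R_a|$ is a positive multiple of $a$.

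\paragraph{The group.}
Give each symbol $\sigma$ of each channel $i$ two primes $a,a'$, and put
\[
O_{i\sigma}=\Z_a\times\Z_{a'},\qquad O_i=\prod_\sigma O_{i\sigma}.
\]
For a seed, the first prime is its name. All the other primes are distinct and larger than $29$. Next choose further distinct primes $r_i>|O_i|$. For each symbol of channel $i$ we have $r_i>aa'$, so $r_i$ is a sum of copies of $a$ and $a'$. Let $Y_i\cong\Z_{r_i}$ be the subgroup of order $r_i$ in $\Z_{r_i^2}$, and set
\[
V=\Z_5\times\Z_{29}\times\prod_i(O_i\times\Z_{r_i^2}),\qquad
H=\Z_5\times\Z_{29}\times\prod_i(O_i\times Y_i).
\]
The group $V$ is cyclic, and it will be our $\Z_m$. Let $K=V/H=\prod_i\Z_{r_i}$. Lift $z\in K$ to the element $\tilde z\in V$ whose $\Z_{r_i^2}$-coordinates lie in $\{0,\dots,r_i-1\}$ and whose other coordinates are zero.

The tilings of $\Z^2\times V$ by $\{0\}\times H$ are exactly the sets
\[
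A_\eta=\{(u,\tilde z+\eta(u,z)):u\in\Z^2,\ z\in K\},\qquad \eta:\Z^2\times K\to H.
\]
The set $A_\eta$ is periodic exactly when $\eta$ is periodic in $u$, and computable exactly when $\eta$ is. We denote the components of $\eta$ by $\zeta_\ell\in\Z_\ell$, $g_i\in O_i$ and $\rho_i\in Y_i$.

\paragraph{Tests.}
Split $H=H'\times H''$, where $H'$ is a product of some of the factors $\Z_\ell$, $O_{i\sigma}$, $Y_i$ and $H''$ is the product of the rest. Let $\eta'$ be the $H'$-component of $\eta$. A \textit{test} on $H'$ is a set of $|H'|$ \textit{terms} $(h,\kappa,e)\in\Z^2\times K\times H'$. We require that either $\kappa=0$ in all terms, or $H''$ contains every $Y_i$. The function $\eta$ \textit{passes} the test if, for every $(u,z)$, the values
\[
\eta'(u-h,z-\kappa)+e
\]
run through $H'$ exactly once as the term varies. The \textit{tile of the test} is the union of the sets $\{h\}\times(\tilde\kappa+e+H'')$ over all terms. It has $|H|$ points.

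\begin{Lemma}\label{lem_test}
The set $A_\eta$ is a tiling by the tile of a test if and only if $\eta$ passes the test.
\end{Lemma}

\begin{proof}
In $\{u\}\times(\tilde z+H)$, the term $(h,\kappa,e)$ covers the coset
$\tilde z+c+\eta(u-h,z-\kappa)+e+H''$. Here $c=\widetilde{z-\kappa}+\tilde\kappa-\tilde z$ is a carry in $\prod_iY_i$. It is zero if $\kappa=0$ and belongs to $H''$ otherwise. These cosets partition $\tilde z+H$ exactly when the displayed values are distinct.
\end{proof}

We use three kinds of tests.

\paragraph{Copiers.}
The test on $O_i$ with the term $(h,\kappa,0)$ and the terms $(0,0,e)$ for $e\neq0$ says that $g_i(u-h,z-\kappa)=g_i(u,z)$. With finitely many such tests we require that $g_i$ depend only on $u$ and the coordinate $z_i$, and that
\begin{equation}\label{eq_copy}
g_i(u+v_i,z_i)=g_i(u,z_i+1).
\end{equation}
Assume from now on that these tests are passed. A symbol $\sigma$ of channel $i$ is \textit{active} at $u$ if the $O_{i\sigma}$-component of $g_i(u,\cdot)$ is not constant. By \eqref{eq_copy}, the set of points where $\sigma$ is active is invariant under $v_i$.

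\paragraph{Excluders.}
Take symbols $\sigma_1,\dots,\sigma_s$ from distinct channels $i_1,\dots,i_s$, with indices read modulo $s$. Write $O^j=O_{i_j\sigma_j}$, and let $g^j$ be the corresponding component of $\eta$. For each choice of maps $\chi_j:O^{j+1}\to\Z_{r_{i_j}}$ we form a test on $\prod_jO^j$. It has one term $(0,\kappa,e)$ for each $e=(e_1,\dots,e_s)$, where $\kappa_{i_j}=\chi_j(e_{j+1})$ and the other coordinates of $\kappa$ are zero.

\begin{Lemma}\label{lem_excl}
All these tests are passed if and only if $\sigma_1,\dots,\sigma_s$ are never all active at one point.
\end{Lemma}

\begin{proof}
At $(u,z)$, a test asks for the bijectivity of
\[
e\longmapsto\Big(e_j+g^j\big(u,\,z_{i_j}-\chi_j(e_{j+1})\big)\Big)_j .
\]
If $g^j(u,\cdot)$ is constant for some $j$, we recover $e_j,e_{j-1},\dots$ in turn from the image. So the map is bijective.

Suppose instead that for every $j$ there are $\xi_j,\xi'_j$ with $c_j=g^j(u,\xi_j)-g^j(u,\xi'_j)\neq0$. Choose maps with $\chi_j(0)=-\xi_j$ and $\chi_j(c_{j+1})=-\xi'_j$. At $z=0$, the elements $0$ and $(c_1,\dots,c_s)$ then have the same image.
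\end{proof}

\paragraph{Activators.}
Fix a channel $i$, and write $O_i=\prod_a\Z_a$ over its primes. Define a multiset $C$ in $O_i$ as follows. A point whose coordinates all lie in $\{0,1\}$ has multiplicity $2$ if it has an even number of ones, and multiplicity $0$ otherwise. Every other point has multiplicity $1$. Each coset of a factor $\Z_a$ contains exactly $a$ members of $C$, counted with multiplicity.

By the Chinese remainder theorem, we can assign an integer $t_c$ to each member $c$ of $C$ with the following property. For every $a$ and every coset of $\Z_a$, the sums $t_c+c_a$ over the members in that coset take each residue modulo $a$ once.

For each member $c$ and each $j\in\Z_{r_i}$, choose an integer $t$ with
\[
t\equiv t_c\pmod{|O_i|},\qquad t\equiv j\pmod{r_i}.
\]
If $i$ is not a seed, its activator is the test on $O_i\times Y_i$ with the terms $(tv_i,0,(c,0))$. If $i$ is the seed $a$, belonging to $\ell$, we also require $t\equiv0\pmod{\bar a}$. Its activator is the test on $O_i\times\Z_\ell\times Y_i$ with the terms $((j',t),0,(c,0,0))$ for $0\leq j'<\ell$. The terms are distinct, because two copies of one point $c$ have incongruent values $t_c$.

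\begin{Lemma}\label{lem_act}
Suppose the activator of channel $i$ is passed. If $i$ is not a seed, then it has an active symbol at every point. If $i$ is a seed, then its symbol is active at some point.
\end{Lemma}

\begin{proof}
In a passed test, the $O_i$-components of the values are uniformly distributed. Suppose $i$ is not a seed and has no active symbol at $u$. By \eqref{eq_copy}, these components at $u$ form $r_i$ copies of one translate of $C$. This is not uniform.

Now suppose the seed $a$ is nowhere active. At $u=0$, the components form $r_i$ copies of each of $\ell$ translates $\gamma_{j'}+C$ in $\Z_a\times\Z_{a'}$. Let $\mu(o,o')$ count the indices $j'$ with $\gamma_{j'}=(o,o')$. Uniformity means that
\[
\mu(o,o')-\mu(o-1,o')-\mu(o,o'-1)+\mu(o-1,o'-1)=0\qquad\text{for all }o,o'.
\]
So $\mu(o,o')-\mu(o-1,o')$ does not depend on $o'$. Since $a'>\ell$, the function $\mu(\cdot,o')$ vanishes identically for some $o'$. Hence $\mu$ does not depend on $o$, and $a$ divides $\ell$. This is a contradiction.
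\end{proof}

The next lemma shows how to pass an activator. A \textit{block} is a set whose elements are numbered by $\Z_a$, for one of the primes $a$ of the channel. Suppose a finite set $X$ is partitioned into blocks. For $\xi\in X$, let $G(\xi)\in O_i$ have the number of $\xi$ in the corresponding coordinate $a$, and zeros elsewhere. Let $\pi$ be the permutation of $X$ that adds $1$ to the numbers in every block. Its order divides $|O_i|$.

\begin{Lemma}\label{lem_sort}
For every integer $t_0$, the map $(\xi,c)\mapsto(G(\xi)+c,\ \pi^{t_0-t_c}(\xi))$ is a bijection from $X\times C$ to $O_i\times X$.
\end{Lemma}

\begin{proof}
Consider a target $(o,\xi')$, where $\xi'$ lies in a block numbered by $\Z_a$. In a preimage, $\xi$ lies in the same block, $c$ lies in $o+\Z_a$, and $\xi$ has number $o_a-c_a$. The remaining condition is that $o_a-c_a+t_0-t_c$ be the number of $\xi'$. Exactly one member $c$ satisfies it.
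\end{proof}

\subsection{The Set of Tiles}

The tiles $F_1,\dots,F_k$ are $\{0\}\times H$ together with the tiles of the following tests:
\begin{itemize}
\item the copiers and the activator of every channel;
\item the excluders of every tuple of symbols forbidden by the puzzle;
\item for every seed $a$, belonging to $\ell$, the excluders of each pair formed by the symbol of that seed and a symbol $\sigma\in\Z_M$ of $b_1$ with $\sigma\bmod\ell\in R_a$.
\end{itemize}
The list is finite and can be computed from $W$. Every tile in it has $|H|$ points.

\subsection{Proof of Theorem \ref{thm_joint}}

\begin{proof}[Proof of Theorem \ref{thm_joint}]
By Lemma \ref{lem_test}, the common tilings are the sets $A_\eta$ for which $\eta$ passes all the tests. By Proposition \ref{prop_puzzle}, it suffices to turn such an $\eta$ into a nondegenerate solution, and a standard solution into such an $\eta$, preserving periodicity and computability.

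Suppose $\eta$ passes the tests. Order the symbols of each channel of the puzzle, and take the first active symbol at each point. It exists by Lemma \ref{lem_act}, and the resulting function is invariant under $v_i$. By Lemma \ref{lem_excl}, the rules hold. Each seed $a$ is active at some point, and there $b_1\bmod\ell\notin R_a$. Applying this to both $a$ and $\bar a$ shows that $b_1$ is nonconstant modulo $\ell$. So the solution is nondegenerate. It is periodic or computable whenever $\eta$ is.

Conversely, take a standard solution. We define the components of $\eta$ at $(u,z)$, where $u=(x,y)$.
\begin{itemize}
\item Let $i$ be a channel of the puzzle. Choose a linear map $\theta_i:\Z^2\to\Z$ with $\theta_i(v_i)=1$. For each symbol $\sigma$, partition $X=\Z_{r_i}$ into blocks whose sizes are the primes of $\sigma$. This gives maps $G_\sigma$ and $\pi_\sigma$ as above. If the channel has value $\sigma$ at $u$, put
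\[
\xi=z_i+\theta_i(u),\qquad g_i=G_\sigma(\xi),\qquad \rho_i=\pi_\sigma^{\theta_i(u)}(\xi).
\]
The copiers are passed, and $\sigma$ is the only active symbol at $u$. Along $u+\Z v_i$ the symbol does not change. The activator term indexed by $(c,j)$ therefore has the value $(G_\sigma(\xi-j)+c,\ \pi_\sigma^{\theta_i(u)-t_c}(\xi-j))$. The activator is passed by Lemma \ref{lem_sort}.

\item For each seed $a$, partition $R_a$ into blocks of size $a$. Let $\psi_a$ be the permutation of $\Z_\ell$ that adds $1$ to the numbers in these blocks and fixes $R_{\bar a}$ pointwise. Put $\zeta_\ell=(\psi_a\psi_{\bar a})^y(x\bmod\ell)$.

\item Let $i$ be the seed $a$, and take $X=\Z_\ell\times\Z_{r_i}$. Partition $R_a\times\Z_{r_i}$ into the blocks $B\times\{j\}$, where $B$ is a block of $R_a$. For each $x'\in R_{\bar a}$, partition $\{x'\}\times\Z_{r_i}$ into blocks of sizes $a$ and $a'$. With the resulting $G$ and $\pi$, and with $\xi=(x,z_i+y)$, put $g_i=G(\xi)$. Let $\rho_i$ be the second coordinate of $\pi^y(\xi)$. The copiers are passed, and the seed is inactive when $x\bmod\ell\in R_a$. Moreover,
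\[
(\zeta_\ell,\rho_i)=(\psi_{\bar a}^{\,y}\times\mathrm{id})\big(\pi^y(\xi)\big).
\]
Every activator term shifts $y$ by a multiple of $\bar a$, so the outer permutation is the same for all terms. As $(j',j)$ varies, the shifted $\xi$ runs through $X$. Lemma \ref{lem_sort} again shows that the activator is passed.

\item The active symbols of the puzzle channels obey the rules. Since $b_1(x)=x$, no seed $a$ is active at a point where $b_1\bmod\ell\in R_a$. So all excluders are passed, by Lemma \ref{lem_excl}.
\end{itemize}
Apart from the symbols of the solution, these formulas depend on $u$ only modulo a fixed integer. Hence $\eta$ is periodic or computable whenever the solution is.
\end{proof}

\noindent\textbf{Remark 1.} The puzzle differs from that of \cite{gt25} in two ways. The flags let each valuation hierarchy end, and (L3) permits this only where the folded Wang tiling closes up. Also, digits are recorded modulo $\ell^2$. Each level then reveals the exact position of the next one, which is why Lemma \ref{lem_level} needs no error correction.

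\section{Undecidability of Periodic Tiling of $3$-dimensional Space}\label{sec_3d}

\subsection{Lifting the Tiles and Tilings}

Identify $\Z^2\times\Z_m$ with $\Z^3/\Z(0,0,m)$, and lift each tile of Theorem \ref{thm_joint} to $\Z^3$ by choosing one preimage of each point. Add one more tile, obtained from the first lift by moving a point $f$ to $f+(0,0,m)$. If $A$ is a tiling by both versions of this lift, then $A+f=A+f+(0,0,m)$. So the common tilings of the new list are exactly the preimages of the common tilings of the old list. The next lemma merges the new list into one tile.

\begin{Lemma}\label{lem_stack}
Given tiles $F_1,\dots,F_k\subseteq\Z^3$, one can construct a tile $S\subseteq\Z^3$ such that tiling by $S$ is equivalent to finding a common tiling by $F_1,\dots,F_k$.
\end{Lemma}

\begin{proof}
We first find an integer $Q\ge2$ and disjoint sets $E_1,\dots,E_k\subseteq\Z$ such that their union is a complete residue system modulo $Q$ and
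\[
E_i-E_i\supseteq\{-Q+1,\dots,Q-1\}\qquad\text{for all }i.
\]
Independently for each $0\leq j<Q$, choose one of $j$ and $j+Q$ at random, and put it in a random $E_i$. For $0<d<Q$, there are at least $Q/3$ disjoint pairs of residues $\{j,j+d\}$. Each pair yields $d\in E_i-E_i$ with probability at least $(2k)^{-2}$. The probability of any failure is at most $kQ(1-(2k)^{-2})^{Q/3}$, which is below $1$ for large $Q$. Suitable sets thus exist and can be found by search.

Regard the $E_i$ and $U=\{0,\dots,Q-1\}$ as subsets of the third axis. Let $D(x,y,z)=(x,y,Qz)$, and put
\[
S=\bigsqcup_i\big(DF_i\oplus E_i\big).
\]
If $A$ is a common tiling, then $DA$ is a tiling by $S$, as one sees in each coset of $D\Z^3$.

Conversely, let $B$ be a tiling by $S$, and put $\phi_i=1_B*1_{DF_i}*1_U$. We claim that $\phi_i\leq1$. Suppose $b+Df+j=b'+Df'+j'$, with $b,b'\in B$, $f,f'\in F_i$ and $j,j'\in U$. Write $j-j'=e-e'$ with $e,e'\in E_i$. Then $b+Df+e=b'+Df'+e'$. Since $B$ is a tiling, this forces $b=b'$, $f=f'$ and $e=e'$, hence $j=j'$. This proves the claim.

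On the other hand,
\[
\sum_i\phi_i*1_{E_i}=1_B*1_S*1_U=Q=\sum_i|E_i|.
\]
Therefore $\phi_i=1$ everywhere, for every $i$. Thus $B\oplus U$ is a common tiling by the sets $DF_i$, and $\{a:Da\in B\oplus U\}$ is a common tiling by the $F_i$. Both constructions preserve periodicity and computability.
\end{proof}

\subsection{Building Blocks in $3$-dimensional Space}

An \textit{$L$-brick} is a connected set of representatives for $\Z^3/L\Z^3$. Replacing the cells of a tile by bricks does not change its tiling problem.

\begin{Lemma}\label{lem_brick}
If $E$ is an $L$-brick, then tiling by $F$ is equivalent to tiling by $LF\oplus E$.
\end{Lemma}

\begin{proof}
If $A$ is a tiling by $F$, then $LA$ is a tiling by $LF\oplus E$. If $B$ is a tiling by $LF\oplus E$, then $B\oplus E$ is a tiling by $LF$, so $\{a:La\in B\oplus E\}$ is a tiling by $F$. Both maps preserve periodicity and computability.
\end{proof}

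Our first brick makes a tile connected.

\begin{Lemma}\label{lem_conn}
For every tile $F\subseteq\Z^3$, one can construct an $L$-brick $E$ such that $LF\oplus E$ is connected.
\end{Lemma}

\begin{proof}
Assume $0\in F$. Take a lattice walk $w_0=0,w_1,\dots,w_T$ that visits $2f$ for every $f\in F$. Let $\Lambda>2T+4$ be even, and put $L=2\Lambda$. Form a path $\gamma$ through the points
\[
P_t=\Lambda w_t+(2t,2t,2t),
\]
going from $P_t$ to $P_{t+1}$ by segments $X_t,Y_t,Z_t$ parallel to the three axes, in this order. Modulo $\Lambda$, the fixed coordinates are $(y,z)\equiv(2t,2t)$ on $X_t$, $(x,z)\equiv(2t+2,2t)$ on $Y_t$, and $(x,y)\equiv(2t+2,2t+2)$ on $Z_t$. Hence two segments that meet modulo $L$ are equal or consecutive. Two consecutive segments fit in a box with sides less than $L$. So $\gamma$ injects into $\Z^3/L\Z^3$.

Let $B$ consist of the points of $\{0,\dots,2T+1\}^3$ with at least two odd coordinates, together with the points $(2t,2t+1,2t)$ for $0\leq t\leq T$. This set is connected and adjacent to $P_0$. It avoids $\gamma$ modulo $L$. Indeed, every point of $\gamma$ has two even coordinates, and a point of $\gamma$ with odd $y$ has $x-z\equiv2\pmod\Lambda$.

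Thus $B\cup\gamma$ is connected and injects into $\Z^3/L\Z^3$. Extend it to a brick $E$ by repeatedly adding an adjacent point with an unused residue. If $w_t=2f$, then $P_t\in E$ is adjacent to $(2t,2t+1,2t)+Lf\in E+Lf$. So every $E+Lf$ with $f\in F\setminus\{0\}$ is adjacent to $E$.
\end{proof}

Our second brick eliminates rotations, reflections and non-integer translations. Here we identify a point $u\in\Z^3$ with the cell $u+[0,1]^3$.

\begin{Lemma}\label{lem_rigid}
There is a $100$-brick $E$, adjacent to its six neighboring translates under $100\Z^3$, with the following property. If a family of isometries containing the identity maps $E$ to the pieces of a tiling of $\R^3$, then the family consists exactly of the translations by $100\Z^3$.
\end{Lemma}

\begin{proof}
Let $d_1,\dots,d_6$ be the outward normals of the cube $\{0,\dots,99\}^3$. Near the center of the $j$th face, dig a tunnel $K_j$ one cell wide. It consists of three straight pieces parallel to the three axes, the first being perpendicular to the face. The first two pieces have $5$ cells each and the last has $j+5$ cells. Choose the mouths on opposite faces so that they are not in line. Remove each $K_j$ and add the \textit{key} $K_j-100d_j$, which is attached to the opposite face. The result is a brick $E$, and its only cells with exactly one neighbor are the tips of the six keys.

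Suppose $E$ is a piece of a tiling. By local finiteness, the center of the end wall of $K_j$ belongs to a cell of another piece $g(E)$. This cell has diameter $\sqrt3$, so it lies within the last straight part of the tunnel. A unit cube fits in a prism with unit square cross-section only when aligned with it. The cell is therefore the last cell of $K_j$, and $g(E)$ is aligned with the grid.

Since $g(E)$ is connected, it fills the whole tunnel, and the last cell is the tip of one of its keys. The distance from the tip to the first turn shows that this is the $j$th key. The directions of its three straight pieces then show that $g$ is the translation by $100d_j$. Repeating the argument yields every translation by $100\Z^3$. These pieces already fill $\R^3$, so there are no others.
\end{proof}

\subsection{Proofs of Theorems \ref{thm_sim} and \ref{thm_main}}

\begin{proof}[Proof of Theorem \ref{thm_sim}]
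Starting from $W$, we perform four effective steps.
\begin{itemize}
\item Construct the tiles of Theorem \ref{thm_joint} and lift them to $\Z^3$.
\item Merge the lifted tiles into one tile $S$ by Lemma \ref{lem_stack}.
\item Replace $S$ by a connected tile $S'$ by Lemma \ref{lem_conn}.
\item Put $P=100S'\oplus E$, where $E$ is the brick of Lemma \ref{lem_rigid}.
\end{itemize}
The tile $P$ is connected. By Theorem \ref{thm_joint} and Lemmas \ref{lem_stack} and \ref{lem_brick}, tiling by $P$ is equivalent to tiling by $W$.

Translate $S'$ so that it contains $0$. A tiling of $\R^3$ by congruent copies of $P$ subdivides into a tiling by congruent copies of $E$. After an isometry, we may assume that one piece is $P$ itself. Lemma \ref{lem_rigid} then shows that every piece is a translate of $P$ by a vector in $100\Z^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose a decidable family contained all polycubes with a periodic tiling and none without a tiling. Its preimage under the algorithm of Theorem \ref{thm_sim} would contradict Theorem \ref{thm_wang}(a).
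\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
(a) Suppose such an algorithm exists. Given any polycube, run it in parallel with a search for a finite region that cannot be covered without overlaps. By compactness, that search ends exactly when there is no tiling. If the search ends, or the algorithm answers ``no'', then there is no periodic tiling. If the algorithm answers ``yes'', then the polycube has either a periodic tiling or no tiling, and two simultaneous searches tell us which. This contradicts Theorem \ref{thm_main}.

(b) With such a function, periodic tileability could be decided by inspecting the finitely many $L\Z^3$-invariant sets with $L\leq f(c)$.

(c) Apply Theorem \ref{thm_sim} to the Wang tiles of Theorem \ref{thm_wang}(b). Suppose extendability were decidable for the resulting polycube. Enumerate $\Z^3$, and cover each point that is still uncovered by the first translate that keeps the current finite set extendable. This produces a computable tiling, a contradiction.
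\end{proof}

\section{Conclusion}\label{sec_conclu}

Problem \ref{pro_main} has a positive answer for $n\leq2$ and a negative answer for $n\geq3$. More generally, a single polycube can reproduce any Wang tile set with respect to the existence of tilings, of periodic tilings and of computable tilings.

We have made no attempt to keep the polycubes small. How many cells does a polycube need before its least period becomes very large compared with its size? Our periodic tilings are also tilings of finite tori, and the construction does not accommodate a boundary. Is it decidable whether congruent copies of a single polycube tile some box?

\begin{thebibliography}{99}

\bibitem{al74} S. Aanderaa and H. R. Lewis, Linear sampling and the $\forall\exists\forall$ case of the decision problem, \textit{J. Symbolic Logic} 39 (1974), 519--548.

\bibitem{b66} R. Berger, The undecidability of the domino problem, \textit{Mem. Amer. Math. Soc.} 66 (1966).

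\bibitem{b20} S. Bhattacharya, Periodicity and decidability of tilings of $\Z^2$, \textit{Amer. J. Math.} 142 (2020), 255--266.

\bibitem{dl26} E. D. Demaine and S. Langerman, Tiling 3D space by (translates of) a single polycube is undecidable, arXiv:2610.12392 (2026).

\bibitem{gs00} C. Goodman-Strauss, Open questions in tiling, manuscript (2000).

\bibitem{gt21} R. Greenfeld and T. Tao, The structure of translational tilings in $\Z^d$, \textit{Discrete Analysis} (2021), Paper No. 16.

\bibitem{gt24a} R. Greenfeld and T. Tao, A counterexample to the periodic tiling conjecture, \textit{Ann. of Math.} 200 (2024), 301--363.

\bibitem{gt25} R. Greenfeld and T. Tao, Undecidability of translational monotilings, \textit{J. Eur. Math. Soc.} (2025), doi:10.4171/JEMS/1673.

\bibitem{gk72} Yu. Sh. Gurevich and I. O. Koryakov, Remarks on Berger's paper on the domino problem, \textit{Siberian Math. J.} 13 (1972), 319--321.

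\bibitem{k25} Y. Kim, Undecidability of translational tiling with 2 polycubes, arXiv:2508.11725 (2025).

\bibitem{lw96} J. C. Lagarias and Y. Wang, Tiling the line with translates of one tile, \textit{Invent. Math.} 124 (1996), 341--365.

\bibitem{mss} T. Meyerovitch, S. Sanadhya and Y. Solomon, A note on reduction of tiling problems, arXiv:2211.07140 (2022).

\bibitem{m74} D. Myers, Nonrecursive tilings of the plane. II, \textit{J. Symbolic Logic} 39 (1974), 286--294.

\bibitem{n77} D. J. Newman, Tesselation of integers, \textit{J. Number Theory} 9 (1977), 107--111.

\bibitem{o09} N. Ollinger, Tiling the plane with a fixed number of polyominoes, \textit{LATA 2009}, Lecture Notes in Comput. Sci. 5457, 638--647.

\bibitem{oa26} OpenAI, A translational tile with no fully periodic tiling in dimension three, preprint, github.com/openai/math (2026).

\bibitem{s74} S. K. Stein, Algebraic tiling, \textit{Amer. Math. Monthly} 81 (1974), 445--462.

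\bibitem{yz24} C. Yang and Z. Zhang, Undecidability of translational tiling of the 4-dimensional space with a set of 4 polyhypercubes, arXiv:2409.00846 (2024).

\end{thebibliography}

\end{document}
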